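\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}
\usepackage[margin=3cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\textup{D}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}

\title{\textbf{A short proof of the nonlinear open mapping principle\\ for scale-invariant equations}}
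\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guerra, Koch and Lindberg proved that an equation which is invariant under translations and scalings, and stable under weak$^*$ limits, is solvable for a non-meagre set of data if and only if it is solvable for all data with an a priori estimate. We give a shorter proof of the general form of their theorem, with a sharper estimate. The proof takes one weak$^*$ limit and rescales once. It rests on a lemma about somewhere dense sets which involves no closedness or continuity assumption.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If a bounded linear equation between Banach spaces can be solved for every datum then, by the open mapping theorem, it can be solved with an estimate. \textsc{Rudin} \cite[page 67]{Rudin} asked whether the same is true of bilinear equations. It is not: \textsc{Cohen} \cite{Cohen} found a counter-example, and \textsc{Horowitz} \cite{Horowitz} found one in finite dimensions.

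\textsc{Guerra}, \textsc{Koch} and \textsc{Lindberg} \cite{GKL} discovered that the passage from solvability to estimates is restored, for a large class of nonlinear operators, by weak$^*$ stability together with translation and scaling symmetries. Their method has since been used to study the integrability of Leray--Hopf solutions \cite{Lindberg}. Their motivating question, on the surjectivity of the Jacobian, is answered negatively in a recent preprint of \textsc{Suragan} \cite{Suragan}.

The purpose of this note is to simplify the proof of the main theorem of \cite{GKL}. We state the theorem in Section \ref{sec:statement} and, in Section \ref{sec:comparison}, we explain what we take from the original argument and what we remove. All numbered references to \cite{GKL}, and all comparisons with it, concern the arXiv text of October 2020.

\subsection{The nonlinear open mapping principle}\label{sec:statement}

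Let $X$ and $Y$ be Banach spaces, and write $\B_{X^*}$, $\B_{Y^*}$ for the closed unit balls of their duals. We suppose that the dual norms are maxima of finitely many seminorms,
\[
\|u\|_{X^*}=\max_{1\le i\le I}|u|_i,\qquad \|f\|_{Y^*}=\max_{1\le j\le J}|f|_j .
\]
One may always take $I=J=1$. For direct sums the seminorms are the norms of the components, and for intersections they are the norms of the intersected spaces. Given exponents $r_1,\dots,r_I>0$ and $0<s_1\le\dots\le s_J$, we set
\[
[u]\equiv\max_i |u|_i^{1/r_i},\qquad [f]\equiv\max_j |f|_j^{1/s_j}.
\]
An operator $T\colon D\subset X^*\to Y^*$ is \emph{open at the origin} if $T(D\cap\varepsilon\B_{X^*})$ is a neighbourhood of $0$ for every $\varepsilon>0$. We use the same symbol for the actions of a symmetry on $D$ and on $Y^*$.

\begin{bigthm}\label{thm:main}
Let $\B_{X^*}$ be sequentially weak$^*$ compact, let $0\in D\subset X^*$ and let $T\colon D\to Y^*$. Assume that:
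\begin{enumerate}[label={\normalfont(A\arabic*)}]
\item\label{A1} If $u_k,u\in D$, $u_k\wstar u$ and $Tu_k\wstar f$, then $Tu=f$.
\item\label{A2} For each $\lambda>0$, the sets $D$ and $Y^*$ carry bijections $\tau_\lambda$ such that, for all $u\in D$, $f\in Y^*$ and all $i,j$,
\[
T\tau_\lambda u=\tau_\lambda Tu,\qquad |\tau_\lambda u|_i=\lambda^{r_i}|u|_i,\qquad |\tau_\lambda f|_j=\lambda^{s_j}|f|_j .
\]
\item\label{A3} For each $k\in\N$, the sets $D$ and $Y^*$ carry isometric bijections $\sigma_k$, fixing $0$ in $D$ and linear on $Y^*$, such that, for all $u\in D$ and $f\in Y^*$,
\[
T\sigma_k u=\sigma_k Tu,\qquad \sigma_k f\wstar 0\quad\text{as }k\to\infty .
\]
\item\label{A4} Each set $D_\ell\equiv\{u\in D:\|u\|_{X^*}\le\ell,\ \|Tu\|_{Y^*}\le\ell\}$, $\ell\in\N$, is sequentially weak$^*$ closed in $X^*$.
\end{enumerate}
Then the statements below are equivalent, $C$ denoting a constant independent of $f$:
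\begin{enumerate}
\item\label{it:nonmeagre} the range $T(D)$ is not meagre in $Y^*$;
\item\label{it:onto} $T$ is onto;
\item\label{it:open} $T$ is open at the origin;
\item\label{it:GKL} each $f\in Y^*$ has a preimage $u\in D$ with
\[
\sum_{i=1}^I|u|_i^{s/r_i}\le C\|f\|_{Y^*},\qquad\text{where } s\equiv
\begin{cases}s_J&\text{if }\|f\|_{Y^*}\le1,\\ s_1&\text{if }\|f\|_{Y^*}>1;\end{cases}
\]
\item\label{it:gauge} each $f\in Y^*$ has a preimage $u\in D$ with $[u]\le C[f]$.
\end{enumerate}
\end{bigthm}

The equivalence of \ref{it:nonmeagre}--\ref{it:GKL} is \cite[Theorem 5.2]{GKL} in the case of direct sums and \cite[Corollary 5.8]{GKL} in the case of intersections. The estimate in \ref{it:gauge} refines the one in \ref{it:GKL}, in that its two sides scale in the same way. For example, with the exponents of the cubic wave equation in \cite[\S5.3]{GKL}, the quantity
\[
[(u^0,u^1)]=\max\big\{\|u^0\|_{\dot H^1}^2,\ \|u^0\|_{L^4}^4,\ \|u^1\|_{L^2}^2\big\}
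\]
is comparable to the energy of the datum.

The principle for positively homogeneous operators, \cite[Theorems A and 2.1]{GKL}, is a special case:

\begin{bigcor}\label{cor:homogeneous}
Let $\B_{X^*}$ be sequentially weak$^*$ compact and let $T\colon X^*\to Y^*$ be sequentially weak$^*$-to-weak$^*$ continuous, positively homogeneous of degree $s>0$, and satisfy \ref{A3} with $D=X^*$. Then each of \ref{it:nonmeagre}--\ref{it:open} holds if and only if every $f\in Y^*$ has a preimage $u$ with $\|u\|_{X^*}^s\le C\|f\|_{Y^*}$.
\end{bigcor}

\subsection{Comparison with the original proof}\label{sec:comparison}

The proof of \cite[Theorem 5.2]{GKL} has four steps:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{st:a} by compactness the sets $T(D_\ell)$ are closed, and so one of them contains a ball;
\item\label{st:b} the maps $\sigma_k$ and a second compactness argument move this ball to the origin;
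\item\label{st:c} a scaling argument gives openness at the origin;
\item\label{st:d} a second scaling argument, over three ranges of $\|f\|_{Y^*}$, turns openness into \ref{it:GKL}.
\end{enumerate}
The homogeneous case is proved there separately. Step \ref{st:b} reappears in \cite{Lindberg}, through a lemma quoted from the journal version of \cite{GKL}, again for conditions that are stable under weak$^*$ convergence. We know of no other proof.

The idea of step \ref{st:b}, to perturb the centre $f_0$ of a ball by $\sigma_k^{-1}g$ and then apply $\sigma_k$, belongs to \cite{GKL}, and we rely on it. Our observation is that \emph{it does not need exact solutions}: an error of size $1/k$ disappears in the same limit that removes $f_0$. It is therefore enough that $T(D_\ell)$ be somewhere dense, and for some $\ell$ this holds by the very definition of a non-meagre set. Step \ref{st:a} is thus eliminated, and step \ref{st:b} becomes a two-line lemma which mentions neither $T$ nor compactness.

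Steps \ref{st:c} and \ref{st:d} are replaced by one choice of $\lambda$. For this we use the quantities $[\,\cdot\,]$, which are the usual homogeneous norms associated with anisotropic dilations, see e.g.\ \cite{FS}. Openness is then a by-product of the estimate.

Section \ref{sec:proof} contains the whole proof; the only outside result it uses is Baire's theorem. In Section \ref{sec:nonsurj} we recover two non-solvability results of \cite{GKL}, and in Section \ref{sec:discussion} we show that the remaining ingredients are needed.

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the lemma announced above.

\begin{lemma}\label{lem:key}
Let $\sigma_k\colon Y^*\to Y^*$ be as in \ref{A3} and let $A\subset Y^*$ satisfy $\sigma_kA\subset A$ for all $k$. If the norm closure of $A$ contains a ball $f_0+\eta\B_{Y^*}$, then every $g\in\eta\B_{Y^*}$ is the weak$^*$ limit of a sequence in $A$.
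\end{lemma}

\begin{proof}
As $f_0+\sigma_k^{-1}g$ lies in the ball, there is $a_k\in A$ with
\[
\|\sigma_ka_k-\sigma_kf_0-g\|_{Y^*}=\|a_k-f_0-\sigma_k^{-1}g\|_{Y^*}<1/k .
\]
Since $\sigma_kf_0\wstar0$, the points $\sigma_ka_k\in A$ converge weakly$^*$ to $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{it:nonmeagre} $\Rightarrow$ \ref{it:gauge}. Since $T(D)=\bigcup_\ell T(D_\ell)$ is not meagre, the closure of some $T(D_\ell)$ contains a ball $f_0+\eta\B_{Y^*}$, $\eta>0$. By \ref{A3}, each $\sigma_k$ maps $D_\ell$ into itself, and hence also $T(D_\ell)$ into itself. Put $\delta\equiv\min_j\eta^{1/s_j}$ and $L\equiv\max_i\ell^{1/r_i}$.

Let $f\ne0$ and $\lambda\equiv[f]/\delta$. By \ref{A2}, $\tau_\lambda$ multiplies $[\,\cdot\,]$ by $\lambda$, so $f=\tau_\lambda g$ for some $g$ with $[g]=\delta$; in particular $\|g\|_{Y^*}\le\eta$. Lemma \ref{lem:key} gives $v_k\in D_\ell$ with $Tv_k\wstar g$. A subsequence of $(v_k)$ converges weakly$^*$ to some $v$, and we have $v\in D_\ell$ by \ref{A4} and $Tv=g$ by \ref{A1}. Thus $u\equiv\tau_\lambda v$ satisfies
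\[
Tu=f,\qquad [u]=\lambda[v]\le (L/\delta)\,[f].
\]
For $f=0$ take $u=0$: indeed, $T0=T\sigma_k0=\sigma_kT0\wstar0$.

\ref{it:gauge} $\Rightarrow$ \ref{it:GKL}. The choice of $s$ ensures that $[f]^s\le\max_j\|f\|_{Y^*}^{s/s_j}\le\|f\|_{Y^*}$. Hence
\[
\sum_{i=1}^I|u|_i^{s/r_i}\le I\,[u]^s\le I\,C^s\|f\|_{Y^*}.
\]

Finally, \ref{it:GKL} gives \ref{it:onto}, and it gives \ref{it:open} because it forces $u\to0$ as $f\to0$. Each of \ref{it:onto} and \ref{it:open} implies \ref{it:nonmeagre}, since by Baire's theorem no ball of $Y^*$ is meagre.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homogeneous}]
Take $D=X^*$, $I=J=1$, $\tau_\lambda u=\lambda u$ and $\tau_\lambda f=\lambda^sf$. Continuity of $T$ gives \ref{A1} and, as dual norms are weak$^*$ lower semicontinuous, also \ref{A4}.
\end{proof}

\begin{remark}
In \ref{it:GKL}, one may replace $s_1$ and $s_J$ by any positive lower and upper bounds for the $s_j$, with the same proof. One may also replace $Y^*$ by a closed convex cone $K\supset T(D)$ which each $\sigma_k$ and $\tau_\lambda$ maps onto itself, cf.\ \cite[Remark 5.3]{GKL}. Indeed, $K$ is complete, and $f_0+\sigma_k^{-1}g\in K$ whenever $f_0,g\in K$.
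\end{remark}

\section{Applications to non-solvability}\label{sec:nonsurj}

This section is not needed for Theorem \ref{thm:main}. We first deduce \cite[Theorem 6.1]{GKL}, and then apply Lemma \ref{lem:key} to an equation for which weak$^*$ stability is unavailable.

\subsection{Incompatible scalings}

\begin{cor}\label{cor:incompatible}
In the setting of Theorem \ref{thm:main}, let $J=1$, $s=s_1$ and $Y\ne\{0\}$. Suppose that \ref{A2} also holds for a second family $\tilde\tau_\lambda$, with positive exponents $\tilde r_i,\tilde s$ such that $\tilde s/\tilde r_i>s/r_i$ for all $i$. Then, for each $M>0$, the set $T(D\cap M\B_{X^*})$ is nowhere dense.
\end{cor}

\begin{proof}
If this set is dense in an open ball, then so is $T(D_\ell)$ for large $\ell$. That is all we used to prove \ref{it:gauge}, so \ref{it:gauge} holds with the exponents $\tilde r_i,\tilde s$. Fix $f\ne0$, apply \ref{it:gauge} to the datum $\tau_\lambda f$ and write the resulting solution as $\tau_\lambda u_\lambda$. Then $Tu_\lambda=f$ and, with $C_f$ independent of $\lambda$,
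\[
|u_\lambda|_i\le C_f\,\lambda^{s\tilde r_i/\tilde s-r_i}\to0\qquad\text{as }\lambda\to\infty .
\]
Now \ref{A1} gives $f=T0=0$, a contradiction.
\end{proof}

When $I=1$ the two families may be interchanged, so surjectivity forces $r/s=\tilde r/\tilde s$. Together with Theorem \ref{thm:main}, this yields both parts of \cite[Theorem D]{GKL}; if the two exponents of a family are negative, replace $\lambda$ by $1/\lambda$.

\subsection{The incompressible Euler equations}

Let $n\ge2$ and let $L^2_\sigma$ be the space of solenoidal fields in $L^2(\R^n,\R^n)$. A field $u\in L^p_tL^2_{\sigma,x}$ is a \emph{weak solution} of the Euler equations with datum $u^0\in L^2_\sigma$ if
\begin{equation}\label{eq:euler}
\int_0^\infty\!\!\int_{\R^n}(u\cdot\partial_t\varphi+u\otimes u:\D\varphi)\dd x\dd t+\int_{\R^n}u^0\cdot\varphi(\cdot,0)\dd x=0
\end{equation}
for all solenoidal $\varphi\in C_c^\infty(\R^n\times[0,\infty),\R^n)$. In order to gain weak$^*$ stability, \cite{GKL} and \cite{Lindberg} relax \eqref{eq:euler} to a linear system. Lemma \ref{lem:key} requires no stability, so we can prove the main claim of \cite[Corollary E]{GKL} directly.

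\begin{cor}
For $2<p<\infty$ and $M>0$, the set $A$ of data admitting a weak solution with $\|u\|_{L^p_tL^2_x}\le M$ is nowhere dense in $L^2_\sigma$.
\end{cor}

\begin{proof}
Take a solenoidal $\phi\in C_c^\infty(\R^n,\R^n)$ with $\|\phi\|_{L^2}=1$, and $\chi\in C_c^\infty([0,1))$ with $\chi(0)=1$, $|\chi|\le1$ and $|\chi'|\le2$. Testing \eqref{eq:euler} with $\chi(t/R)\phi(x)$ and using H\"older's inequality,
\[
|\langle u^0,\phi\rangle|\le 2MR^{-1/p}+M^2R^{1-2/p}\|\D\phi\|_{L^\infty}\qquad\text{for all }u^0\in A,\ R>0 .
\]
The set $A$ is invariant under the translations $\sigma_kf\equiv f(\cdot-ke_1)$. If it is dense in a ball of radius $\eta>0$ then, by Lemma \ref{lem:key}, $\eta\phi$ is a weak limit of points of $A$, and so the right-hand side is at least $\eta$. Replacing $\phi$ by $\rho^{-n/2}\phi(\cdot/\rho)$ and letting first $\rho\to\infty$ and then $R\to\infty$, we reach a contradiction.
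\end{proof}

\section{Concluding discussion}\label{sec:discussion}

The proof that \ref{it:nonmeagre} implies \ref{it:gauge} consists of a translation, a weak$^*$ limit and a rescaling, each used once. None of the corresponding hypotheses can simply be dropped. For translations this is shown by the example of \textsc{Horowitz} \cite{Horowitz}, a bilinear surjection between finite-dimensional spaces which is not open at the origin. The other two are the subject of questions in \cite[\S7]{GKL}, and we close with an example for each.

\begin{ex}
Norm continuity is no substitute for weak$^*$ stability. On $\ell^2(\mathbb Z)$, consider
\[
Tu\equiv\|u\|_{\ell^4}^4\,u .
\]
This is a continuous $5$-homogeneous polynomial which commutes with shifts. It is bijective, with $T^{-1}f=\|f\|_{\ell^4}^{-4/5}f$ for $f\ne0$. However, the unit vectors $u_N\equiv N^{-1/2}\mathbf 1_{\{1,\dots,N\}}$ satisfy $\|Tu_N\|_{\ell^2}=1/N$, so $T$ is not open at the origin.
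\end{ex}

\begin{ex}
The exponents in \ref{A2} cannot be allowed to vanish. Consider
\[
T\colon\R\oplus L^2(\R)\to L^2(\R),\qquad T(t,f)\equiv\max\{t-1,0\}\,f .
\]
This operator is onto and sequentially weakly continuous. It commutes with translations of $f$ and with the isometric dilations $f\mapsto\lambda^{-1/2}f(\cdot/\lambda)$. Since it vanishes on the unit ball, it is not open at the origin.
\end{ex}

\end{document}
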